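# Bogoliubov theory for the whole spectrum of a trapped mean-field Bose gas, and its sharp error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grech and Seiringer proved that Bogoliubov theory gives the excitation energies $\xi$ of $N$ trapped mean-field bosons with error $O(\xi^{3/2}N^{-1/2})$. They expected the resulting range $\xi\ll N$ to be optimal. Under their hypotheses, we show that the relative error tends to zero uniformly over all eigenvalues. For decaying interactions and a class of traps containing all power laws in dimension $d\ge3$, we find the leading term of the error of each eigenvalue up to any polynomial energy. For the three-dimensional harmonic trap and $\xi\ll N^{4/3}$, the error is $(c+o(1))\xi^{3/2}/N+o(1)$ with $c>0$.

## 1. Results

### Setting

We use the model of [1]. On $L^2_{\rm sym}(\mathbb R^{dN})$ let
$$H_N=\sum_{i=1}^N h_i+\frac1{N-1}\sum_{i<j}v(x_i-x_j),\qquad h=-\Delta+V_{\rm ext}.$$
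Here $V_{\rm ext}$ is locally bounded and tends to $+\infty$, and $v$ is bounded, even, nonnegative and of positive type. Put
$$I(\rho)=\iint\rho(x)v(x-y)\rho(y)\,dx\,dy,\qquad \mathcal E(m)=\min_{\|\psi\|^2=m}\big\{\langle\psi,h\psi\rangle+\tfrac12I(|\psi|^2)\big\}.$$
Let $\varphi>0$ be the minimizer for $m=1$. It is the ground state of $h+v*\varphi^2$, with eigenvalue $\mu$. Let $V$ have kernel $\varphi(x)v(x-y)\varphi(y)$, and set
$$D=h+v*\varphi^2-\mu,\qquad E=\big(D^{1/2}(D+2V)D^{1/2}\big)^{1/2}.$$
Their eigenvalues are $0=D_0<D_1\le\cdots$ and $0=e_0<e_1\le\cdots$.

We compare two lists, both counted with multiplicity:

- $0=\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of $H_N-E_0(N)$, where $E_0(N)=\inf\operatorname{spec}H_N$.
- $0=\Lambda_1<\Lambda_2\le\cdots$ are the Bogoliubov energies $\sum_{j\ge1}n_je_j$, with $n_j\in\mathbb N_0$ and $\sum n_j\le N$.

### Previous results

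Extending Seiringer's work [2], Grech and Seiringer [1, Theorem 1 and Section 6] proved
$$|\lambda_k-\Lambda_k|\le C\Lambda_k^{3/2}N^{-1/2}.\tag{1}$$
This gives a vanishing absolute error for $\Lambda_k\ll N^{1/3}$ and a vanishing relative error for $\Lambda_k\ll N$. To my knowledge, (1) is still the best bound for this model that is uniform in $k$.

For fixed $k$, Lewin, Nam, Serfaty and Solovej [3] proved convergence for much more general models. Boßmann, Petrat and Seiringer [4] obtained expansions to all orders, also at bounded excitation energy. Other extensions treat large volumes [5], the spectrum near other Hartree stationary states [6], and low energies in the Gross–Pitaevskii regime [7]. At high energy there are results on free energies and Gibbs states of related models [8, 9], which do not address individual eigenvalues.

### New results

**Theorem 1.** Under the hypotheses of [1],
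$$\lim_{N\to\infty}\ \sup_{k\ge2}\Big|\frac{\lambda_k}{\Lambda_k}-1\Big|=0 .$$

For the sharp result we also assume:

**(H)** $v\not\equiv0$, $v(x)\to0$ at infinity, and $\operatorname{tr}e^{-\beta h}\sim b\beta^{-\alpha}$ as $\beta\to0$, for some $b>0$ and $\alpha>d/2$.

If $V_{\rm ext}\sim|x|^s$ with $s>0$, Weyl's law gives the last condition with $\alpha=d/2+d/s$. Define a temperature $T_k$ and, for $\alpha>1$, a depletion $t_k$ by
$$\Lambda_k=\alpha b\,\zeta(\alpha+1)\,T_k^{\alpha+1},\qquad t_k=\min\{1,\ b\,\zeta(\alpha)T_k^\alpha/N\}.$$
Put
$$F(t)=\mathcal E(1-t)-\mathcal E(1)+t\mu .$$
Lemma 4 shows that $F(t)\asymp t^2$ on $[0,1]$ and $F(t)=\kappa t^2+O(t^3)$, where
$$\kappa=\tfrac12I(\varphi^2)-\langle g,(D+2QVQ)^{-1}g\rangle>0,\qquad Q=1-|\varphi\rangle\langle\varphi|,\quad g=Q(v*\varphi^2)\varphi .$$
Finally, let $\ell$ be the largest positive number such that all $e_j\in\ell\mathbb Z$. If there is none, put $\ell=0$.

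**Theorem 2.** Assume (H), and fix $\varepsilon\in(0,1)$ and $K>0$. The following hold for all large $N$.

(i) If $\alpha>3/2$, then for every $k$ with $\Lambda_k\le N^K$,
$$|\lambda_k-\Lambda_k-NF(t_k)|\le\varepsilon NF(t_k)+\ell+\varepsilon .$$

(ii) If $1<\alpha\le3/2$, the same holds with $T_k^{3/2+\varepsilon}N^{-1/2}$ added on the right.

(iii) If $\alpha\le1$, then $|\lambda_k-\Lambda_k|\le T_k^{3/2+\varepsilon}N^{-1/2}+\ell+\varepsilon$ for every $k$.

**Corollary 3.** Assume (H), and in (a)–(c) assume $\alpha>3/2$.

(a) For all $N$ and $k$, $\ |\lambda_k-\Lambda_k|\le C\big(1+\min\{\Lambda_k^{2\alpha/(\alpha+1)}/N,\ N\}\big)$.

(b) If $\ell=0$, then $\max_{\Lambda_k\le\xi_N}|\lambda_k-\Lambda_k|\to0$ if and only if $\xi_N=o(N^{(\alpha+1)/(2\alpha)})$.

(c) For large $N$, $\ cN^{-1/\alpha}\le\sup_{k\ge2}|\lambda_k/\Lambda_k-1|\le CN^{-\min\{1/3,1/\alpha\}}$.

(d) Every harmonic trap $V_{\rm ext}=\sum_i w_i^2x_i^2$, $w_i>0$, has $\alpha=d$ and $\ell=0$.

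For a three-dimensional harmonic trap this gives the following comparison.

| | From (1) | This paper |
|---|---|---|
| Error at energy $\xi\ll N^{4/3}$ | $O(\xi^{3/2}N^{-1/2})$ | $(c+o(1))\,\xi^{3/2}N^{-1}+o(1)$ |
| Absolute error vanishes | for $\xi\ll N^{1/3}$ | exactly for $\xi\ll N^{2/3}$ |
| Relative error vanishes | for $\xi\ll N$ | for all $\xi$, at the sharp uniform rate $N^{-1/3}$ |

These are statements about ordered eigenvalues, and we make no claim about eigenfunctions. The additive $o(1)$ has no rate, so for $\Lambda_k\ll N^{1/3}$ one should still use (1) or [4].

### Method

The proof of (1) controls the worst state of a given energy. By the min-max principle, it is enough to control the error outside a subspace whose dimension is less than the number of levels in a short window. We find such subspaces using moment bounds in Gibbs states.

We borrow the completion of the square from [1, 2] and the excitation representation from [3]. Counting with independent geometric variables is a standard method for partitions [10]. The picture of a condensate of reduced mass inside an almost free thermal cloud appears, for the free energy, in Deuchert, Seiringer and Yngvason [8].

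## 2. An exact formula

By Bochner's theorem, $v(x-y)=\int u(x)u(y)\,d\pi(u)$, where $\pi$ is a finite measure on the functions $\cos(p\cdot x)$ and $\sin(p\cdot x)$. Write $\|\cdot\|_\pi$ for the norm of $L^2(\pi)$. Then
$$I(\rho)=\Big\|\int u\rho\,\Big\|_\pi^2,\qquad \|v*\rho\|_\infty^2\le v(0)I(\rho).$$

For $0\le t<1$, let $\sqrt{1-t}\,\varphi_t$ be the positive minimizer for $\mathcal E(1-t)$. Put $\rho_t=(1-t)\varphi_t^2$ and $U_t=v*\rho_t$. Then $\varphi_t$ is the ground state of $h+U_t$, with eigenvalue $\mu_t$. Let $Q_t$ project onto $\varphi_t^\perp$, and let $D^t=h+U_t-\mu_t$ on $\varphi_t^\perp$. Define
$$\bar u=\langle\varphi_t,u\varphi_t\rangle,\quad f_u=Q_tu\varphi_t,\quad q_u=Q_t(u-\bar u)Q_t,\quad V_t=\int|f_u\rangle\langle f_u|\,d\pi .$$
We have $\|f_u\|\le1$, $\|q_u\|\le2$, $\operatorname{tr}V_t\le v(0)$ and $V_0=QVQ$.

Let $Y_u=(N-1)^{-1/2}\big(\sum_iu(x_i)-(N-1)\int u\rho_t\big)$. Expanding the square gives
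$$H_N=c_t+d\Gamma(D^t)+\tfrac12\int Y_u^2\,d\pi,\tag{2}$$
where
$$c_t=N\mu_t-\tfrac{N-1}2I(\rho_t)-\tfrac{Nv(0)}{2(N-1)}=N\mathcal E(1-t)+Nt\mu_t+O(1).$$

Identify the $N$-particle space with the part $\{\mathcal N\le N\}$ of the Fock space over $\varphi_t^\perp$, where $\mathcal N$ is the number operator [3, Proposition 4.2]. Then $a^*(\varphi_t)a(\varphi_t)$ becomes $N-\mathcal N$, and $a^*(f)a(\varphi_t)$ becomes $a^*(f)\sqrt{N-\mathcal N}$ for $f\perp\varphi_t$. With $\tau=\sqrt{(N-\mathcal N)_+/(N-1)}$,
$$Y_u=a^*(f_u)\tau+\tau a(f_u)+\frac{d\Gamma(q_u)+(1+(N-1)t)\bar u}{\sqrt{N-1}} .\tag{3}$$
Since $\tau\le\sqrt2$,
$$0\le\int Y_u^2\,d\pi\le C\big(1+d\Gamma(V_t)\big)+\frac CN\int\big(d\Gamma(q_u)+Nt\bar u\big)^2d\pi .\tag{4}$$

Except in Section 7, we regard $D$ and $E$ as operators on $\varphi^\perp$. Put $\Phi(f)=a(f)+a^*(f)$. At $t=0$, define
$$\mathbb H=d\Gamma(D)+\tfrac12\int\Phi(f_u)^2\,d\pi,\qquad E_B=\inf\operatorname{spec}\mathbb H .$$
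This is the Bogoliubov Hamiltonian without normal ordering. Besides (1), we use three known facts.

- **(K1)** $E-D$ is nonnegative and trace class [1, Section 5.2].
- **(K2)** Let $\mathfrak u,\mathfrak v=\frac12(D^{1/2}E^{-1/2}\pm D^{-1/2}E^{1/2})$. Then $\mathfrak u-1$ and $\mathfrak v$ are Hilbert–Schmidt. The unitary Bogoliubov transformation $a\mapsto\mathfrak ua+\mathfrak va^*$ turns $\mathbb H$ into $d\Gamma(E)+E_B$. See [1, Section 4 and Lemma 3], and [11, Theorem 2] for the statement on Fock space.
- **(K3)** $E_0(N)=c_0+E_B+o(1)$ [1, 3].

For real $y\in L^2(\pi)$, again at $t=0$, define
$$\mathcal Q(y)=\min_{z\perp\varphi,\ z\text{ real}}\Big\{\langle z,Dz\rangle+\tfrac12\big\|2\langle f_u,z\rangle+y_u\big\|_\pi^2\Big\}.$$
The minimizer is $z_y=-(D+2V_0)^{-1}\int y_uf_u\,d\pi$. Thus $\mathcal Q$ is a quadratic form with $0\le\mathcal Q(y)\le\frac12\|y\|_\pi^2$, and $\mathcal Q(\bar u)=\kappa$.

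**Lemma 4.** If $v\not\equiv0$, then $F(t)\asymp t^2$, $F(t)=\kappa t^2+O(t^3)$, and $I(\rho_t-\rho_0)\le Ct^2$.

*Proof.* Expanding the square shows that
$$F(t)=\min_{\|\psi\|^2=1-t}\big\{\langle\psi,D\psi\rangle+\tfrac12I(|\psi|^2-\varphi^2)\big\}.$$
The trial function $\sqrt{1-t}\,\varphi$ gives $F(t)\le Ct^2$, and hence $I(\rho_t-\rho_0)\le Ct^2$.

For real $\psi=r\varphi+z$ with $r\ge0$, $z\perp\varphi$ and $\|\psi\|^2=1-t$, we have
$$\int u(\psi^2-\varphi^2)=-t\bar u+2r\langle f_u,z\rangle+\langle z,q_uz\rangle .$$
At the minimizer this gives $F(t)\ge D_1\|z\|^2+\frac12(t\|\bar u\|_\pi-C\|z\|)_+^2$. Since $\|\bar u\|_\pi^2=I(\varphi^2)>0$, we get $F(t)\ge ct^2$ and $\|z\|\le Ct$.

For $\|z\|\le Ct$ the last display equals $2\langle f_u,z\rangle-t\bar u+O(t^2)$. Minimizing gives $F(t)=\mathcal Q(-t\bar u)+O(t^3)$. ∎

## 3. Proof of Theorem 1

For a sequence $0<\omega_1\le\omega_2\le\cdots\to\infty$, let $x_k(\omega)$ be the $k$-th smallest of the sums $\sum n_j\omega_j$ with $\sum n_j\le N$. We identify an operator with its sequence of eigenvalues, so that $\Lambda_k=x_k(E)$.

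**Lemma 5.** Given $\omega$, $C_1>0$ and $\varepsilon\in(0,1)$, there is $C_\varepsilon$ such that for all $k$ and $N$,
$$x_k(\omega+C_1)\le(1+\varepsilon)x_k(\omega)+C_\varepsilon .$$

*Proof.* Clearly $x_k(\omega+C_1)\le x_k(\omega)+C_1N$. So we may assume that $N$ is large and $x_k(\omega)\le C_1N/\varepsilon$.

Put $L=4C_1/\varepsilon$. Since $\omega_j\to\infty$, we can choose $m$ with
$$L\le\varepsilon\omega_j\ \ (j>m),\qquad \prod_{j\le m}(1+L/\omega_j)^{1/m}<1+\varepsilon .$$
Enumerate $\mathbb N_0^m$ in two ways, by increasing $\sum n_j\omega_j$ and by increasing $\sum n_j(\omega_j+L)$. By counting lattice points in a simplex, the $i$-th values are asymptotic to $(i\,m!\prod\omega_j)^{1/m}$ and $(i\,m!\prod(\omega_j+L))^{1/m}$ respectively.

Match the two enumerations, and leave $n_j$ unchanged for $j>m$. This gives a bijection $n\mapsto n'$ of all finite configurations with
$$\sum n_j'(\omega_j+L)\le(1+\varepsilon)\sum n_j\omega_j+C_\varepsilon .$$
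For the $k$ lowest constrained configurations, $L\sum n_j'\le LN/2+C_\varepsilon\le LN$. Their images therefore satisfy the constraint. As $L\ge C_1$, the claim follows. ∎

At $t=0$ the right side of (4) is at most $C(1+\mathcal N)$. By (2), (K1) and min-max, both $\lambda_k$ and $\Lambda_k$ lie in $[x_k(D)-C_1,\ x_k(D+C_1)+C_1]$ for some $C_1$. Also $\Lambda_k\ge x_k(D)$. Hence
$$|\lambda_k-\Lambda_k|\le CN,\qquad |\lambda_k-\Lambda_k|\le\varepsilon\Lambda_k+C'_\varepsilon .\tag{5}$$
The relative error is thus at most $2\varepsilon$ when $\Lambda_k\ge C'_\varepsilon/\varepsilon$. For the other $k\ge2$ it tends to zero uniformly by (1). This proves Theorem 1. ∎

## 4. Counting tools

From now on we assume (H).

For a potential $0\le U\le v(0)$, let $D_U$ be $h+U$ minus its lowest eigenvalue, restricted to the orthogonal complement of its ground state. These operators have a uniform positive lower bound. Indeed, the set of such $U$ is weak-$*$ compact, the eigenvalues depend continuously on $U$ because $h$ has compact resolvent, and each ground state is simple.

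Call a nondecreasing sequence $\omega$ *admissible* if $\omega_1\ge c_*$ and $|\omega_j-D_j|\le C_*$ for all $j$. We fix $c_*,C_*>0$ so that $E$ and all $D_U$ are admissible. All estimates below are uniform in admissible $\omega$. Applying Lemma 5 to the sequence $\max\{c_*,D_j-C_*\}$ gives
$$x_k(\omega)\sim\Lambda_k\quad\text{as }\Lambda_k\to\infty .\tag{6}$$

Let $T=1/\beta\to\infty$. Write $X\prec Y$ if $|X|\le C_\eta T^\eta Y$ for every $\eta>0$. Put
$$\sigma=T+T^{\alpha/2},\qquad Z_\omega=\prod_j(1-e^{-\beta\omega_j})^{-1},\qquad \nu_j=(e^{\beta\omega_j}-1)^{-1}.$$
Karamata's theorem gives $\#\{j:\omega_j\le x\}\sim bx^\alpha/\Gamma(\alpha+1)$. Partial summation then gives
$$\sum\omega_j\nu_j\sim\alpha b\zeta(\alpha+1)T^{\alpha+1},\qquad \sum\nu_j^2\prec\sigma^2,\qquad \sum\nu_j\ge c(T+T^\alpha),\tag{7}$$
$$\sum\nu_j\sim b\zeta(\alpha)T^\alpha\ \ (\alpha>1),\qquad \sum\nu_j\le CT\log T\ \ (\alpha\le1).\tag{8}$$
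Let $T_\omega(x)$ be the temperature at which $\sum\omega_j\nu_j=x$.

We have $|\partial_{\omega_j}\log Z_\omega|\le1/\omega_j$. So a perturbation of bounded trace norm that preserves a gap changes $Z$ by a bounded factor. In particular $Z_D\asymp Z_E$.

**Lemma 6 (levels in short windows).** Let $x$ be large, $T=T_\omega(x)$ and $\mathcal Z=e^{\beta x}Z_\omega$. Count the sums $\sum n_j\omega_j$ without any constraint on $\sum n_j$.

(a) At least $T^{-C}\mathcal Z$ of them are smaller than $x$.

(b) If $\omega=E$ and $\delta>\ell$, each of $(x-\delta,x)$ and $(x,x+\delta)$ contains at least $T^{-C_\delta}\mathcal Z$ of them.

*Proof.* In the Gibbs measure the $n_j$ are independent geometric variables with means $\nu_j$. Fix $J\ge0$ and put $X=\sum_{j>J}\omega_jn_j$. Its mean is $x+O(T)$ and its variance is $\asymp T^{\alpha+2}$. The third absolute central moments of its summands add up to at most $C\sum\omega_j^3(\nu_j+\nu_j^3)\le CT^{\alpha+3}$.

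By the Berry–Esseen theorem, the distribution function of $X$ is within $CT^{-\alpha/2}$ of the corresponding Gaussian one. For a large fixed $L$ we therefore have
$$\mathbb P\big(x-LT\le X\le x-T\big)\ge T^{-\alpha/2}.$$
Each configuration $(n_j)_{j>J}$ in this event has probability at most $CT^J/\mathcal Z$. So there are at least $cT^{-J-\alpha/2}\mathcal Z$ of them. Taking $J=0$ gives (a).

For (b), the group generated by the $e_j$ is $\ell\mathbb Z$ if $\ell>0$ and is dense otherwise. So it contains some $r\in(0,\delta)$. For suitable $J$, the semigroup generated by $e_1,\dots,e_J$ contains $q$ and $q+r$ for some $q>0$. It then contains $mq+ir$ for $0\le i\le m$, and so meets every open interval of length $\delta$ far enough to the right.

Each configuration counted above can therefore be completed by some $n_1,\dots,n_J$ so that its energy lies in the required window. Distinct configurations have distinct completions. ∎

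Say that some operators have *sizes* $s_1,s_2,\dots$ in a state if the expectation of any product of them and their adjoints is $\prec$ the corresponding product of sizes. Constants may depend on the number of factors.

**Lemma 7 (moments).** Consider a centered quasi-free state with one-body density matrix $\gamma$ and pairing matrix $\varsigma$. Assume
$$\|\gamma\|+\|\varsigma\|\prec T,\qquad \|\gamma\|_2+\|\varsigma\|_2+(\operatorname{tr}\gamma)^{1/2}\prec\sigma .$$
Then, uniformly for $\|f\|,\|q\|\le2$, the operators $a(f)$ have size $\sqrt T$ and the operators $d\Gamma(q)-\operatorname{tr}q\gamma$ have size $\sigma$.

*Proof.* Apply Wick's theorem. The centering removes self-contractions of the quadratic factors. Each remaining pairing splits into chains and cycles.

A chain joins two linear factors through $r\ge0$ quadratic factors. It has $r+1$ contractions, so it is $\prec T^{r+1}\le T\sigma^r$.

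A cycle through $r\ge2$ quadratic factors is a trace. Up to transposition and conjugation, its contractions are $\gamma$, $1+\gamma$ or $\varsigma$. The creation operator in its leftmost factor gives $\gamma$ or $\varsigma$, and the number of factors $\varsigma$ is even. After expanding each $1+\gamma$, every term contains either exactly one $\gamma$ and no $\varsigma$, or at least two Hilbert–Schmidt factors. The first kind is bounded by $C\operatorname{tr}\gamma\prec\sigma^2$. The second is $\prec\sigma^2T^{r-2}$. Both are $\prec\sigma^r$. ∎

By (7) and (8), Lemma 7 applies to the Gibbs state of every admissible ideal gas. Below, an inequality "on a subspace" is meant in the sense of quadratic forms.

**Lemma 8 (exceptional subspaces).**

(a) Suppose $\operatorname{Tr}e^{-\beta A}<\infty$. Let $G\ge0$ be symmetric on a $G$-invariant domain containing the eigenvectors of $A$, and let $p$ be a power of $2$. For $r>0$, we have $G\le r$ on a subspace of $\operatorname{Ran}1(A\le x)$ of codimension at most $r^{-p}e^{\beta x}\operatorname{Tr}(e^{-\beta A}G^p)$.

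(b) There is $\theta>0$ such that any subspace on which $d\Gamma(D^t)\le x$ and $d\Gamma(V_t)\ge r$ has dimension at most $Ce^{\beta(x-\theta r)}Z_{D^t}$.

*Proof.* (a) Let $P=1(A\le x)$, and let $\psi_i$ be an orthonormal eigenbasis of $PGP$ in $\operatorname{Ran}P$. Repeated use of Cauchy–Schwarz gives
$$\sum_i\langle\psi_i,G\psi_i\rangle^p\le\operatorname{Tr}PG^p\le e^{\beta x}\operatorname{Tr}(e^{-\beta A}G^p).$$
Discard the $\psi_i$ with eigenvalue above $r$.

(b) Choose $\theta$ with $\theta v(0)\le c_*/2$. On the subspace, $d\Gamma(D^t-\theta V_t)\le x-\theta r$. Its dimension is therefore at most $e^{\beta(x-\theta r)}Z_{D^t-\theta V_t}$, and $Z_{D^t-\theta V_t}\le CZ_{D^t}$. ∎

**Lemma 9 (the thermal cloud is dilute).** Let $\alpha>1$, and let $\rho_\nu$ be the density of $\nu=(e^{\beta D_U}-1)^{-1}$. Then $I(\rho_\nu)=o(T^{2\alpha})$, uniformly in $0\le U\le v(0)$.

*Proof.* The modes with energy at most $\varepsilon T$ carry mass at most $C\varepsilon^{\alpha-1}T^\alpha$. On the other modes $\nu\le C_\varepsilon e^{-\beta D_U}$, and the density of $e^{-\beta D_U}$ is at most $CT^{d/2}$ by the Feynman–Kac formula.

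Since $\alpha>d/2$, balls of any fixed radius carry mass $o(T^\alpha)$, uniformly in their centers. As $v$ vanishes at infinity, $\|v*\rho_\nu\|_\infty=o(T^\alpha)$. The claim follows from (8). ∎

In Sections 5–7 we consider sequences $N\to\infty$, $k=k(N)$ with $\xi:=\Lambda_k\to\infty$. We write $M_B(x)$ for the number of eigenvalues of $B$ that are at most $x$. A count is *negligible* if it is $O(T^{-p}\mathcal Z)$ for every $p$, where $\mathcal Z$ is specified in each case.

## 5. Small depletion

In this section $t=0$. Put
$$T=T_E(\xi)\sim T_k,\qquad \mathcal Z=e^{\beta\xi}Z_E,\qquad \nu=(e^{\beta D}-1)^{-1},\qquad n=\operatorname{tr}\nu,$$
$$S=\frac{n^2}N,\qquad y_u=\frac{\operatorname{tr}q_u\nu+\bar u}{\sqrt{N-1}},\qquad w=\sigma\sqrt{T/N}.$$
Note that $|y_u|\le C\sqrt S$, so $\mathcal Q(y)\le CS$.

**Proposition 10.** Suppose that $n\le NT^{-\eta_0}$ for some $\eta_0>0$, and that $S=O(T\log T)$. Then for all $\delta>\ell$ and $0<\eta<\eta_0/2$,
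$$|\lambda_k-\Lambda_k-\mathcal Q(y)|\le\delta+2T^\eta w+o(1).$$

*Proof.* By (7), $\sigma\le Cn$ and $\sigma^2\le CTn$. Hence $\sigma^2/N\le CT^{1-\eta_0}$, and $r:=T^\eta w\le T$ for large $N$.

**Step 1: two operators on Fock space.** Extend $Y_u$ by zero to $\{\mathcal N>N\}$, and put $Y^0_u=\Phi(f_u)+y_u$. Define
$$B=d\Gamma(D)+\tfrac12\int Y_u^2\,d\pi-E_B-\mathcal Q(y),$$
and define $A$ by the same formula with $Y_u^0$ in place of $Y_u$. Both have the form domain of $d\Gamma(D)$.

The operator $B$ commutes with $1_{\mathcal N\le N}$. By (2) and (K3), its $k$-th eigenvalue on $\{\mathcal N\le N\}$ is $\lambda_k-\mathcal Q(y)+o(1)$.

The Weyl shift $a\mapsto a+z_y$ removes the linear terms of $A$ and turns it into $\mathbb H-E_B$. By (K2), $A$ is unitarily equivalent to $d\Gamma(E)$. Its eigenvectors lie in $\bigcap_p\operatorname{Dom}\mathcal N^p$, a domain that $W:=B-A$ leaves invariant.

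**Step 2: $W$ has size $w$ in the Gibbs state of $A$.** Put $\nu_E=(e^{\beta E}-1)^{-1}$. The Gibbs state of $\mathbb H$ is quasi-free, with
$$\gamma=\mathfrak u\nu_E\mathfrak u^*+\mathfrak v(1+\nu_E)\mathfrak v^*,\qquad \varsigma=\mathfrak u(1+\nu_E)\mathfrak v^*+\mathfrak v\nu_E\mathfrak u^* .$$
By (K2), $\|\varsigma\|_2\le CT$ and $\|\gamma-\nu_E\|_1\le C(1+\|\nu_E\|_2)\prec\sigma$, and Lemma 7 applies. Duhamel's formula and (K1) give
$$\|\nu_E-\nu\|_1\le\sum_{j\ge1}j\beta e^{-j\beta D_1}\|E-D\|_1\le CT .$$
Thus $\|\gamma-\nu\|_1\prec\sigma$.

Write $z=z_y$, so that $\|z\|\le C\sqrt S\prec\sqrt T$. The Weyl shift adds $\langle f,z\rangle$ to $a(f)$, and adds $\Phi(qz)+\langle z,qz\rangle$ to $d\Gamma(q)$ for self-adjoint $q$. So in the Gibbs state of $A$:

- $a(f_u)$ and $Y_u^0$ have size $\sqrt T$;
- $d\Gamma(q_u)-\operatorname{tr}q_u\nu$ has size $\sigma$;
- $\mathcal N+1$ has size $n$.

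We may add to this list $1_{\mathcal N\le N}$, with size $1$, and any $g(\mathcal N)$ with $|g(j)|\le C(j+1)/N$, with size $n/N$. To see this, move all functions of $\mathcal N$ in a product to the left, which shifts their arguments by bounded integers. Then use $|\langle\tilde g(\mathcal N)X\rangle|^2\le\langle|\tilde g(\mathcal N)|^2\rangle\langle X^*X\rangle$. Both $\tau-1$ and $1_{\mathcal N>N}$ are such functions $g$.

By (3), the difference $R_u=Y_u-Y_u^0$ equals
$$a^*(f_u)(\tau-1)+(\tau-1)a(f_u)+1_{\mathcal N\le N}\frac{d\Gamma(q_u)-\operatorname{tr}q_u\nu}{\sqrt{N-1}}-y_u1_{\mathcal N>N}.$$
Since $\sqrt T\,n/N=\sqrt{TS/N}\prec\sigma/\sqrt N$, it has size $\sigma/\sqrt N$. Therefore
$$W=\tfrac12\int\big(Y_u^0R_u+R_uY_u^0+R_u^2\big)\,d\pi$$
has size $w+\sigma^2/N\le Cw$.

**Step 3: comparing counting functions.** Let $P=1(A\le\xi+LT\log T)$, with a constant $L>0$ chosen below. Apply Lemma 8(a) to $G=W^2$ with $p$ arbitrarily large. It gives a subspace $\mathcal G\subset\operatorname{Ran}P$ of negligible codimension on which $\|W\psi\|\le r\|\psi\|$. By min-max,
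$$M_B(\xi+\delta+r)\ge M_A(\xi+\delta)-\text{negligible}.\tag{9}$$

For the other direction, let $\psi=\psi_1+\psi_2$ be in the form domain, with $\psi_1\in\mathcal G$ and $P\psi_2=0$. Since $\langle\psi_2,A\psi_1\rangle=0$,
$$\langle\psi,B\psi\rangle\ge\langle\psi_1,A\psi_1\rangle+\langle\psi_2,B\psi_2\rangle-2r\|\psi\|^2 .$$
Hence
$$M_B(\xi-\delta-2r)\le M_A(\xi-\delta)+M^\perp+\text{negligible},\tag{10}$$
where $M^\perp$ is the largest dimension of a subspace of $\ker P$ on which $B\le\xi$.

On such a subspace, $d\Gamma(D)\le\xi+C(1+S)$ and
$$\xi+LT\log T\le A\le d\Gamma(D)+C\,d\Gamma(V_0)+C(1+S).$$
So $d\Gamma(V_0)\ge(cL-C)T\log T$ there. Lemma 8(b) gives $M^\perp\le T^{C-cL}\mathcal Z$, with $c,C$ independent of $L$.

**Step 4: conclusion.** In the ideal gases with energies $D$ or $E$, Lemma 7 gives $\mathbb P(\mathcal N>N)\prec(n/N)^p\le T^{-p\eta_0}$ for every $p$. So the configurations with more than $N$ quanta and energy at most $\xi+O(T\log T)$ are negligible in number.

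At least $k$ constrained Bogoliubov sums are $\le\xi$, and fewer than $k$ are $<\xi$. With $m=T^{-C_\delta}\mathcal Z$, Lemma 6(b) therefore gives
$$M_A(\xi+\delta)\ge k+m,\qquad M_A(\xi-\delta)\le k-m/2 .$$
Choose $L$ so that $M^\perp=o(m)$. On $\{\mathcal N>N\}$ we have $B=d\Gamma(D)-E_B-\mathcal Q(y)$, so this sector contributes negligibly to (9).

By (9) and (10), the $k$-th eigenvalue of $B$ on $\{\mathcal N\le N\}$ lies in $(\xi-\delta-2r,\ \xi+\delta+r]$. ∎

## 6. Larger depletion

**Proposition 11.** Let $\alpha>1$, $\limsup t_k<1$ and $Nt_k^2/(T_k\log T_k)\to\infty$. Then
$$\lambda_k-\Lambda_k=NF(t_k)+o(Nt_k^2).$$

*Proof.* We use (2) with $t=t_k$. Put $n=Nt$ and $S=Nt^2$. All temperatures below satisfy $T\sim T_k$, by (6) and (7).

At such a temperature, every admissible ideal gas has mean particle number $(1+o(1))n$. We also have $N-n\ge cN\ge cn$ and $\sigma/n\le T^{-\eta}$ for some $\eta>0$. Lemma 7 gives
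$$\mathbb P(\mathcal N>N)=O(T^{-p})\quad\text{for every }p.\tag{11}$$

**Step 1: reduction to an ideal gas.** We claim that
$$E_0(N)+\lambda_k=c_t+x_k(D^t)+o(S).\tag{12}$$
The lower bound is immediate from (2).

For the upper bound, fix $\varepsilon>0$. Put $x=x_k(D^t)+\varepsilon S\sim\xi$, $T=T_{D^t}(x)$, $\mathcal Z=e^{\beta x}Z_{D^t}$ and $\nu=(e^{\beta D^t}-1)^{-1}$. By Lemma 6(a), the space $\operatorname{Ran}1(d\Gamma(D^t)\le x)$ has dimension at least $T^{-C}\mathcal Z$. In contrast, $k\le e^{-\varepsilon\beta S}\mathcal Z$ is negligible.

Each of the following holds on a subspace of negligible codimension in this space:

- $1_{\mathcal N>N}=0$, by (11).
- $d\Gamma(V_t)\le\varepsilon S$. Apply Lemma 8(b) to the spectral subspace above $\varepsilon S$ of the compression of $d\Gamma(V_t)$.
- $N^{-1}\int(d\Gamma(q_u)-\operatorname{tr}q_u\nu)^2\,d\pi\le\varepsilon S$. This operator has size $\sigma^2/N\le T^{-2\eta}S$, so Lemma 8(a) applies.

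Moreover,
$$\operatorname{tr}q_u\nu+n\bar u=\int u\rho_\nu+(n-\operatorname{tr}\nu)\bar u,$$
and this has $L^2(\pi)$ norm $o(n)$ by Lemma 9. By (4), $\int Y_u^2\,d\pi\le C\varepsilon S$ on the intersection of the three subspaces. The intersection has dimension at least $k$, which proves (12).

**Step 2: comparing the two ideal gases.** Let $\omega$ be $E$ or $D^t$. For every temperature, $k\le e^{\beta x_k(\omega)}Z_\omega$, that is,
$$x_k(\omega)\ge T(\log k-\log Z_\omega).$$
At $T=T_\omega(x_k(\omega))$, the reverse inequality holds up to $CT\log T$, by Lemma 6(a) and (11). Up to $O(T_k\log T_k)=o(S)$, the difference $x_k(D^t)-\Lambda_k$ therefore lies between the values of $T\log(Z_D/Z_{D^t})$ at two temperatures $T\sim T_k$. Here we used $Z_D\asymp Z_E$.

To evaluate this, put $U(r)=U_0+r(U_t-U_0)$. Let $\mu(r)$ be the lowest eigenvalue of $h+U(r)$, and let $\nu(r)=(e^{\beta D_{U(r)}}-1)^{-1}$. The Hellmann–Feynman formula gives
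$$T\log\frac{Z_D}{Z_{D^t}}=\int_0^1\Big(\operatorname{tr}\big[\nu(r)(U_t-U_0)\big]-\mu'(r)\operatorname{tr}\nu(r)\Big)dr .$$
By Lemmas 4 and 9, the first term is bounded in absolute value by
$$I(\rho_{\nu(r)})^{1/2}I(\rho_t-\rho_0)^{1/2}=o(nt)=o(S).$$
In the second term, $|\mu'(r)|\le\|U_t-U_0\|_\infty\le Ct$ and $\operatorname{tr}\nu(r)=n+o(n)$. Hence
$$x_k(D^t)=\Lambda_k+n(\mu-\mu_t)+o(S).$$
Insert this in (12), and use $c_t=N\mathcal E(1-t)+n\mu_t+O(1)$ and $E_0(N)=N\mathcal E(1)+O(1)$. ∎

## 7. Complete depletion

**Proposition 12.** Let $\alpha>1$, $t_k\to1$ and $\xi\le N^K$. Then $\lambda_k-\Lambda_k=NF(1)+o(N)$.

*Proof.* Here $D$ and $E$ act on all of $L^2(\mathbb R^d)$. On the $N$-particle space put $A=d\Gamma(E)$ and $B=H_N-N\mu$. The eigenvalues of $A$ are the $\Lambda_j$. Since $F(1)=\mu-\mathcal E(1)$, we must show that the $k$-th eigenvalue of $B$ is $\xi+o(N)$.

We have $A,B\ge d\Gamma(D)-CN$ and $\pm(B-A)\le G_1+G_2$, where
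$$G_1=\frac1{N-1}\sum_{i<j}v(x_i-x_j)+\sum_iU_0(x_i),\qquad G_2=d\Gamma(E-D).$$
Fix $\varepsilon>0$, and let $\vartheta_0\in(0,1)$ be a small constant chosen below.

**Step 1: choosing an ensemble.** Give the configurations $(n_j)_{j\ge0}$ the weights $\exp(-\sum(\beta e_j+\vartheta)n_j)$, with total mass $Z$. Put $g_s(\vartheta)=\sum_{j\ge1}j^{-s}e^{-j\vartheta}$. Uniformly for $\vartheta\ge\vartheta_0$, the mean particle number is $\sim bT^\alpha g_\alpha(\vartheta)$ and the mean energy is $\sim\alpha bT^{\alpha+1}g_{\alpha+1}(\vartheta)$.

For each $\vartheta$, choose $T$ so that the mean energy is $(1-N^{-1/3})\xi$. The mean particle number then satisfies
$$n(\vartheta)\sim b\zeta(\alpha)T_k^\alpha\,\chi(\vartheta),\qquad \chi(\vartheta)=\frac{g_\alpha(\vartheta)}{\zeta(\alpha)}\Big(\frac{\zeta(\alpha+1)}{g_{\alpha+1}(\vartheta)}\Big)^{\alpha/(\alpha+1)} .$$
Here $\chi(0+)=1$ and $\chi(\vartheta)\asymp e^{-\vartheta/(\alpha+1)}$.

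Take the least $\vartheta\ge\vartheta_0$ with $n:=n(\vartheta)\le N-N^{2/3}$. Then $\vartheta=O(\log N)$. Either $n=N-N^{2/3}$, or $\vartheta=\vartheta_0$ and $n\ge(\chi(\vartheta_0)-o(1))N$. In both cases
$$N\asymp e^{-\vartheta}T^\alpha,\qquad \xi\asymp NT,\qquad \vartheta(N-n)\le\vartheta_0|1-\chi(\vartheta_0)|N+o(N).$$
Put $\mathcal Z=e^{\beta\xi+\vartheta N}Z$.

**Step 2: levels near $\xi$.** The variances of the particle number and the energy are $O(N)$ and $O(NT^2)$. With probability at least $1/2$, these quantities lie within $N^{0.6}$ and $N^{0.6}T$ of their means. Bounding the probability of a single configuration, we find at least $e^{-\vartheta(N-n)-o(N)}\mathcal Z$ configurations with at most $N-\frac12N^{2/3}$ particles and energy at most $\xi-2e_1$.

By Weyl's law, $e_{j+1}\le Ce_j$ for $j\ge1$. Let $x=\xi\pm e_1$, and repeatedly add a particle in the highest excited mode that keeps the energy at most $x$. Each step reduces the remaining energy by a fixed factor. After $O(\log N)$ steps the energy lies in $(x-e_1,x]$. Then add particles in the mode $j=0$ until there are $N$.

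Each result has at most $N^{O(\log N)}=e^{o(N)}$ preimages. Hence
$$M_A(\xi+e_1)\ge k+m,\qquad M_A(\xi-2e_1)<k-m,\tag{13}$$
with $m=\exp\big(-\vartheta_0|1-\chi(\vartheta_0)|N-o(N)\big)\mathcal Z$.

**Step 3: exceptional subspaces.** Put $\theta=c_1\vartheta_0$, where $c_1>0$ is small and depends only on the model. We claim that, for $i=1,2$, an $N$-particle subspace on which $d\Gamma(D)\le\xi+CN$ and $G_i\ge\varepsilon N$ has dimension at most
$$e^{-\theta\varepsilon N/2+o(N)}\mathcal Z .\tag{14}$$
Since $\beta\to0$, its dimension is at most
$$e^{\beta\xi-\theta\varepsilon N+o(N)}\operatorname{Tr}_Ne^{-\beta d\Gamma(D)+\theta G_i},$$
where $\operatorname{Tr}_N$ is the trace on the $N$-particle space.

For $i=2$, the operator $\beta D+\vartheta-\theta(E-D)$ is at least $\vartheta_0/2$ and differs from $\beta E+\vartheta$ by an operator of bounded trace norm. So the trace is $O(e^{\vartheta N}Z)$, and (14) follows.

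For $i=1$, tile $\mathbb R^d$ with cubes $\Box$ of a large fixed side, and let $N_\Box$ count the particles in $\Box$. Both $v$ and $U_0$ vanish at infinity. So we can arrange that
$$G_1\le\varepsilon N/2+C_2\max_\Box N_\Box,\qquad C_2=2\cdot3^dv(0).$$
The Golden–Thompson inequality gives
$$\operatorname{Tr}_Ne^{-\beta d\Gamma(D)+\theta G_1}\le Ce^{\theta\varepsilon N/2+\vartheta N}Z\Big(1+\sum_\Box\big\langle e^{C_2\theta N_\Box}-1\big\rangle\Big).$$
The expectation is in the ideal gas with density matrix $\nu=(e^{\beta D+\vartheta}-1)^{-1}\le1/\vartheta_0$. If $C_2c_1\le1/4$, then
$$\langle e^{C_2\theta N_\Box}\rangle=\det\big(1-(e^{C_2\theta}-1)1_\Box\nu1_\Box\big)^{-1}\le e^{n_\Box},\qquad n_\Box=\operatorname{tr}1_\Box\nu .$$
By Feynman–Kac, $\max n_\Box=O(e^{-\vartheta}T^{d/2})=o(N)$. Also $\sum n_\Box=O(N)$. Hence $\sum(e^{n_\Box}-1)\le e^{o(N)}$, and (14) follows.

**Step 4: conclusion.** Choose $\vartheta_0$ with $|1-\chi(\vartheta_0)|<c_1\varepsilon/4$. Then (14) is $o(m)$. So in any spectral subspace of $A$ or $B$ below $\xi+e_1$, we have $G_1+G_2\le2\varepsilon N$ on a subspace of codimension less than $m$.

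By (13) and min-max, the $k$-th eigenvalue of $B$ is within $2\varepsilon N+2e_1$ of $\xi$. ∎

## 8. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** If a claim fails, it fails along a sequence $N\to\infty$, $k=k(N)$, and we may pass to subsequences. If $\Lambda_k$ is bounded, the claim follows from (1) and, for $\alpha>1$, from $NF(t_k)\to0$. So assume $\Lambda_k\to\infty$.

Let $\alpha>1$. If $t_k\to1$, use Proposition 12; here $F(t_k)\to F(1)>0$ because $|\mathcal E(m)|\le Cm$. Otherwise we may assume $\limsup t_k<1$. If $Nt_k^2/(T_k\log T_k)\to\infty$, use Proposition 11 and Lemma 4.

In the remaining case $Nt_k^2=O(T_k\log T_k)$. In the notation of Section 5,
$$n\sim Nt_k,\qquad S\sim Nt_k^2,\qquad n/N=S/n=O(T^{1-\alpha}\log T).$$
So $t_k\to0$ and Proposition 10 applies. Since $\operatorname{tr}q_u\nu=\int u\rho_\nu-n\bar u$, Lemma 9 gives $\|y+\sqrt S\,\bar u\|_\pi=o(\sqrt S)$. By Lemma 4,
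$$\mathcal Q(y)=(\kappa+o(1))S=(1+o(1))NF(t_k).$$

It remains to estimate
$$T^\eta w=\big(T^{3/2+\eta}+T^{(\alpha+1)/2+\eta}\big)N^{-1/2}.$$
Recall that $\sqrt S\asymp T^\alpha N^{-1/2}$. For small $\eta$ the second term is $o(\sqrt S)=o(1+S)$. If $\alpha>3/2$, so is the first. Taking $\delta=\ell+\varepsilon/2$ and $\eta<\varepsilon$ small proves (i) and (ii).

Now let $\alpha\le1$. If $T_k\ge N^{1-\varepsilon/3}$, then $T_k^{3/2+\varepsilon}N^{-1/2}\gg N$, and (5) suffices. Otherwise (8) gives $n\le CT\log T$, and the hypotheses of Proposition 10 hold. We have $w\le2T^{3/2}N^{-1/2}$ and $\mathcal Q(y)\le CS=o(T^{3/2}N^{-1/2})$. This proves (iii). ∎

**Proof of Corollary 3.** (a) If $t_k<1$ and $N$ is large, use Theorem 2(i) with $K=2$ and Lemma 4. Otherwise use (5).

(b) For $t_k<1$ we have $NF(t_k)\asymp\Lambda_k^{2\alpha/(\alpha+1)}/N$, so sufficiency follows from Theorem 2(i). For necessity, suppose $\xi_N\ge cN^{(\alpha+1)/(2\alpha)}$ along a subsequence. Since $(\alpha+1)/(2\alpha)<1$, a suitable multiple of $e_1$ is a level $\Lambda_k\le\xi_N$ with $NF(t_k)\asymp1$. By Theorem 2(i), its error does not tend to zero.

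(c) For the upper bound, use (1) when $\Lambda_k\le N^{1/3}$ and (a) otherwise. For the lower bound, Weyl's law gives $e_{j+1}/e_j\to1$, so there are levels $\Lambda_k=e_j$ with $t_k\to1/2$. They satisfy $\Lambda_k\asymp N^{1+1/\alpha}$ and $\lambda_k-\Lambda_k\asymp N$.

(d) Here $\operatorname{tr}e^{-\beta h}=\prod_i(2\sinh\beta w_i)^{-1}$, so $\alpha=d$. Let $\epsilon_0\le\epsilon_1\le\cdots$ be the eigenvalues of $h$, and put $\delta_j=e_j+\mu-\epsilon_j$. The potential $U_0=v*\varphi^2$ is bounded and strictly positive. So min-max and (K1) give $0<\delta_j\le C$.

Peierls' inequality in the eigenbasis of $h$ gives
$$\operatorname{tr}e^{-\beta h}-\operatorname{tr}e^{-\beta(h+U_0)}\le\beta\operatorname{tr}(U_0e^{-\beta h}).$$
Together with (K1), this yields
$$\sum_je^{-\beta\epsilon_j}\delta_j\le C\operatorname{tr}(U_0e^{-\beta h})+C=o(\beta^{-d}).$$
The last step uses $U_0\to0$ at infinity and $e^{-\beta h}(x,x)\le C\beta^{-d/2}$.

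Relabel by $\mathbf m\in\mathbb N_0^d$, so that $\epsilon_{\mathbf m}=\sum w_i(2m_i+1)$. The average of $\delta_{\mathbf m}$ over $|\mathbf m|\le R$ then tends to zero as $R\to\infty$. With $\mathbf 1_i$ the coordinate vectors, there is thus a sequence along which $\delta_{\mathbf m}+\sum_i\delta_{\mathbf m+\mathbf 1_i}\to0$.

Suppose $\ell>0$. Then $2w_i+\delta_{\mathbf m+\mathbf 1_i}-\delta_{\mathbf m}\in\ell\mathbb Z$, and passing to the limit gives $2w_i\in\ell\mathbb Z$ for each $i$. All the $\delta_{\mathbf m}$ then lie in one coset of $\ell\mathbb Z$. Positive numbers in one coset cannot tend to zero, so $\ell=0$. ∎
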